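\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Asf}{\mathsf{A}}
\newcommand{\Rmc}{\mathcal{R}}
\newcommand{\Cmc}{\mathcal{C}}
\newcommand{\Pmc}{\mathcal{P}}

\begin{document}

\title{On Multi-source Networks with Five Variables:\\
Reduction, Alignment, and Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Weber, and Walsh showed that linear codes attain the Shannon outer bound
in every hypergraph network with at most five sources and edges in total.
Their proof computes the rate regions of 744,119 classes of networks. A short
proof of this theorem is presented that needs no enumeration, no computer, and
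no characterization of linear rank functions. It is shown that every integer
polymatroid on at most five elements can be replaced by a subspace arrangement
that keeps its total rank and its functional dependencies and increases no
singleton rank. After three elementary reductions, the arrangement is supplied
by one of two constructions. The resulting codes exist over every finite
field, and the argument also covers groupcast index coding with five messages.
\end{abstract}

\section{Introduction}

The capacity region of a multi-source network is determined by the region of
entropic vectors \cite{YYZ}. From four variables on, the closure of that
region is strictly smaller than the cone of polymatroids \cite{ZY} and
strictly larger than the cone generated by subspace arrangements \cite{HRSV}.
One might therefore expect some network with four or five variables to require
non-Shannon inequalities or nonlinear codes. The main capacity result of Li,
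Weber, and Walsh \cite[\S V]{LWW} is that none does. If a hypergraph network
has $K$ sources and $L$ non-source edges with $K+L\le5$, then the Shannon
outer bound is tight and linear codes achieve it.

The proof in \cite{LWW} is exhaustive. Networks are reduced by fourteen
minimality conditions, the 744,119 equivalence classes of minimal networks are
listed by a group-theoretic algorithm, and inner and outer bounds are computed
for each class. Small binary codes settle 668,725 classes. The others are
settled with the full linear inner bound, which rests on the computer-assisted
description of the five-variable linear rank cone \cite{DFZ}. We know of no
earlier proof that avoids the enumeration. The nearest related results concern
unicast index coding. Arbabjolfaei \emph{et al.} \cite{ABKSW} found the
capacity regions for up to five messages with the aid of a computer, and Ong
\cite{Ong} proved by a graph-theoretic classification that linear codes attain
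the optimal broadcast rate for up to five receivers.

This article proves the theorem of \cite{LWW} from submodularity and linear
algebra. The starting point, in \S\ref{sec:model}, is that a polymatroid in
the outer bound need not be represented exactly, because a network sees only
its singleton ranks, its total rank, and its functional dependencies. In
\S\ref{sec:minimal}, three reductions leave only one kind of dependency below
full rank, in which two elements determine a third. These dependencies are
recorded in a graph in \S\ref{sec:graph}, where it is shown that the graph
either contains a special four-cycle or can be dismantled one vertex at a
time. Subspaces for the two alternatives are constructed in
\S\ref{sec:construction}, which completes the proof. Finally,
\S\ref{sec:index} derives a consequence for index coding beyond the range
$K+L\le5$. The other contributions of \cite{LWW}, namely the catalogue itself
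and the rules for transferring rate regions between networks, are neither used
nor rederived.

\section{Background: Networks, Rate Region Bounds, and Linear Models}
\label{sec:model}

Small sets are written without braces, so that $ij=\{i,j\}$, and $A+i$ and
$A-i$ stand for $A\cup\{i\}$ and $A\setminus\{i\}$. A \emph{polymatroid} on a
finite set $E$ is a nondecreasing function $h:2^E\to\mathbb{R}$ with
$h(\emptyset)=0$ and
\[
h(A\cup B)+h(A\cap B)\le h(A)+h(B).
\]
In particular, the increment $h(A+i)-h(A)$ does not increase when $A$ grows. A
set $A$ is \emph{spanning} if $h(A)=h(E)$. All fields below are finite and all
vector spaces are finite dimensional. For subspaces $V_i$, $i\in E$, of a
vector space, put $V_A=\sum_{i\in A}V_i$. The \emph{rank function}
$A\mapsto\dim V_A$ of this arrangement is a polymatroid.

We use the network model of \cite{LWW}. A $(K,L)$ network $\Asf$ has a set $S$
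of $K$ independent sources and $L$ non-source hyperedges, which together form
a set $E$ of $N=K+L$ variables. Each edge is encoded from a prescribed set of
sources and edges, and this input relation is acyclic. Each sink must decode
prescribed sources from a prescribed set of sources and edges. Every encoding
or decoding requirement is thus a pair $(i,A)$, saying that variable $i$ is a
function of the variables in $A$. Let $\Cmc(\Asf)$ be the cone of polymatroids
on $E$ satisfying
\begin{equation}\label{eq:cone}
h(S)=\sum_{s\in S}h(s),\qquad
h(A+i)=h(A)\ \text{ for every requirement }(i,A).
\end{equation}

Any cone $\Gamma$ of polymatroids defines a region of source rates $\omega_s$
and edge capacities $R_e$. It consists of the vectors for which some
$h\in\Gamma\cap\Cmc(\Asf)$ has $h(s)=\omega_s$ for all sources and
$h(e)\le R_e$ for all edges. The cone of all polymatroids gives the Shannon
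outer bound $\Rmc_o(\Asf)$. The conic hull of the entropic vectors gives
$\Rmc_*(\Asf)$. The conic hulls of the rank functions of arrangements over
$\F_q$, and over all finite fields, give $\Rmc_q(\Asf)$ and
$\Rmc_{\rm linear}(\Asf)$. The capacity region $\Rmc_c(\Asf)$ is the closure
of the set of rate vectors achievable with vanishing error probability. The
following inclusions are standard \cite{YYZ,Yeung}:
\begin{equation}\label{eq:sandwich}
\Rmc_q\subseteq\Rmc_{\rm linear}\subseteq\Rmc_*\subseteq\Rmc_o,
\qquad
\Rmc_q\subseteq\Rmc_c\subseteq\Rmc_o .
\end{equation}

We recall the reasons. Rank functions are multiples of entropic vectors, and
entropic vectors are polymatroids, which gives the first chain. The equations
\eqref{eq:cone} are equality cases of polymatroid inequalities, so a positive
combination of rank functions satisfies them only if each term does. Each term
is then a zero-error linear code: regard a basis of $V_s$ as the symbols of
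source $s$, and send on edge $e$ the linear combinations of these symbols that
form a basis of $V_e$. Time sharing gives $\Rmc_q\subseteq\Rmc_c$. Lastly, the
normalized entropy vectors of a sequence of codes with vanishing error have a
limit point, which lies in $\Cmc(\Asf)$ by Fano's inequality. Since $\Rmc_o$
is polyhedral and hence closed, $\Rmc_c\subseteq\Rmc_o$.

The theorem to be proved is the following. It is the result of
\cite[\S V]{LWW}, stated for all networks, minimal or not, and for a
prescribed field.

\begin{theorem}\label{thm:network}
For every $(K,L)$ network $\Asf$ with $K+L\le5$ and every finite field $\F_q$,
\[
\Rmc_q(\Asf)=\Rmc_{\rm linear}(\Asf)=\Rmc_*(\Asf)=\Rmc_c(\Asf)=\Rmc_o(\Asf).
\]
\end{theorem}

We deduce it from a statement that does not mention networks. The idea of
keeping only the functional dependencies of a coding problem is familiar from
the closure operators of Gadouleau \cite{Gadouleau}, the lattices of
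Harremo\"es \cite{Harremoes}, and the spanoids of Dvir \emph{et al.}
\cite{DGGW}.

\begin{definition}[Linear Model]
A \emph{linear model} over $\F$ of an integer-valued polymatroid $h$ on $E$ is
a family of subspaces $V_i$, $i\in E$, of an $\F$-vector space such that
\begin{enumerate}
\item[(M1)] $\dim V_i\le h(i)$ for all $i\in E$;
\item[(M2)] $\dim V_E=h(E)$;
\item[(M3)] $V_A=V_B$ whenever $A\subseteq B$ and $h(A)=h(B)$.
\end{enumerate}
\end{definition}

\begin{example}
Give four elements rank $2$ each, give one pair rank $4$ and the other five
pairs rank $3$, and give all larger sets rank $4$. This polymatroid violates
Ingleton's inequality, so no multiple of it is a rank function. It does have a
linear model: any four pairwise complementary planes in $\F^4$.
\end{example}

\begin{theorem}\label{thm:model}
Every integer polymatroid on at most five elements has a linear model over
every finite field with at least $16$ elements.
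\end{theorem}

\begin{IEEEproof}[Proof of Theorem \ref{thm:network} from Theorem \ref{thm:model}]
By \eqref{eq:sandwich}, it suffices to show that $\Rmc_o\subseteq\Rmc_q$. The
cone $\Cmc(\Asf)$ is rational and polyhedral, so it is generated by its
integer points. It is therefore enough to match the rates of an integer point
$h\in\Cmc(\Asf)$. Take a linear model of $h$ over $\F_{q^4}$, and let $g$ be
its rank function.

Applying the encoding requirements in acyclic order gives $h(E)=h(S)$. Hence,
by (M1)--(M3),
\[
\sum_{s\in S}h(s)=h(E)=g(E)=g(S)\le\sum_{s\in S}g(s)\le\sum_{s\in S}h(s).
\]
Thus $g(s)=h(s)$ for every source, and $g(S)=\sum_s g(s)$. Moreover, $g$
satisfies every requirement by (M3), and $g(e)\le h(e)$ for every edge by
(M1). Regarded over $\F_q$, the arrangement has rank function $4g$. So $g$
lies both in $\Cmc(\Asf)$ and in the cone defining $\Rmc_q$, and it supports
every rate vector that $h$ supports.
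\end{IEEEproof}

The next three sections prove Theorem \ref{thm:model}. Throughout them,
$|E|\le5$ and $\F$ is a fixed field with $|\F|\ge16$.

\section{Reduction to a Minimal Polymatroid}\label{sec:minimal}

Minimality in \cite{LWW} is a property of the network. We reduce the
polymatroid instead. The operations involved are standard ones: deletion of a
loop, tightening, and convolution with a modular function \cite{Lovasz83,MC}.
What has to be checked is that a linear model can be carried back through each
of them.

\begin{definition}[Minimal Polymatroid]
An integer polymatroid $h$ on $E$ is \emph{minimal} if
\begin{enumerate}
\item[(C1)] $h(i)>0$ for all $i$;
\item[(C2)] $h(E-i)=h(E)$ for all $i$;
\item[(C3)] $h(ij)>h(j)$ for all distinct $i,j$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:reduce}
If Theorem \ref{thm:model} holds for minimal polymatroids, then it holds in
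general.
\end{lemma}

\begin{IEEEproof}
We use induction on $|E|+\sum_i h(i)$. Suppose that $h$ is not minimal, and
consider the first condition that fails.

(C1) If $h(i)=0$, then $h(A)=h(A-i)$ for all $A$. Take a model of the
restriction of $h$ to $E-i$, and put $V_i=0$.

(C2) If $h(E-i)<h(E)$, then $h(A+i)\ge h(A)+1$ whenever $i\notin A$. Hence
$h'(A)=h(A)-|A\cap\{i\}|$ is a polymatroid. Take a model of $h'$, enlarge the
ambient space by one new basis vector, and adjoin that vector to $V_i$. Then
(M1) and (M2) hold for $h$. If $A\subseteq B$ and $h(A)=h(B)$, then $i$ lies
in both sets or in neither. So $h'(A)=h'(B)$, and (M3) follows.

(C3) Suppose that $h(ij)=h(j)$, where $i\ne j$ and $h(i)>0$. We shrink $j$ to
a complement of $i$. Put $t=h(j)-h(i)\ge0$ and
\[
h'(A)=\min\{h(A),\,h(A-j)+t\}
     =\min_{A-j\,\subseteq\,X\,\subseteq\,A}\bigl(h(X)+t\,|A\setminus X|\bigr).
\]
The first expression shows that $h'$ is nondecreasing. The second shows that
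it is submodular. Indeed, if $X,Y$ attain the minima for $A,B$, then
$X\cup Y,X\cap Y$ are admissible for $A\cup B,A\cap B$, and they omit the same
total number of elements. Since $h'\le h$ and $h'(j)=t<h(j)$, the polymatroid
$h'$ has a model $(V'_k)$ by induction.

Put $V_j=V'_i+V'_j$, and $V_k=V'_k$ for $k\ne j$. Then (M1) holds, because
$\dim V_j\le h(i)+t=h(j)$. Let $\bar A=A+i$ if $j\in A$, and let $\bar A=A$
otherwise. When $j\in A$, we have $h(\bar A)-h(\bar A-j)\le h(ij)-h(i)=t$.
Therefore, for every $A$,
\[
h'(\bar A)=h(\bar A)=h(A),\qquad V'_{\bar A}=V_A .
\]
As $\bar E=E$, and $A\subseteq B$ implies $\bar A\subseteq\bar B$, conditions
(M2) and (M3) pass from $(V'_k)$ to $(V_k)$.
\end{IEEEproof}

From now on $h$ is minimal, and $r=h(E)$. Suppose that $A\subsetneq B$ and
$h(A)=h(B)<r$. Then $|A|\ge2$ by (C1) and (C3), while $|B|\le|E|-2$ by (C2).
So $|E|=5$, $|A|=2$, and $|B|=3$. We call such a dependency a \emph{rule}, and
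for distinct $i,j,k$ we write
\[
ij\to k\quad\text{when}\quad h(ij)=h(ijk)<r .
\]
To obtain a linear model, it is now enough to find subspaces
$V_i\subseteq\F^r$ with $\dim V_i\le h(i)$ such that
\begin{equation}\label{eq:goal}
V_A=\F^r\ \text{ for every spanning set }A,
\qquad
V_k\subseteq V_i+V_j\ \text{ for every rule }ij\to k .
\end{equation}

\section{The Alignment Graph}\label{sec:graph}

A rule is conveniently recorded by the two elements that it leaves out. The
resulting graph is an analogue of the alignment graph of index coding, which
joins two messages when they interfere at a common receiver \cite{MCJ,Jafar}.

\begin{definition}[Alignment Graph]
The graph $G$ has vertex set $E$. Each rule $ij\to k$ contributes the edge
$lm=E\setminus ijk$, and $k$ is called a \emph{witness} of this edge.
\end{definition}

\begin{definition}[Null Set]
For $D\subseteq E$, let $\nu(D)=r-h(E\setminus D)$. The set $D$ is \emph{null}
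if $\nu(D)=0$, that is, if its complement is spanning.
\end{definition}

The function $\nu$ is nonnegative, nondecreasing, and supermodular:
\begin{equation}\label{eq:super}
\nu(D)+\nu(D')\le\nu(D\cup D')+\nu(D\cap D').
\end{equation}
Sets with at most one element are null by (C2). Edges of $G$ are not null. If
the rule $ij\to k$ gives the edge $lm$, then $h(ijm)=h(ijkm)=r$, and likewise
$h(ijl)=r$. Hence
\begin{equation}\label{eq:witness}
\text{if $k$ is a witness of $lm$, then $kl$ and $km$ are null.}
\end{equation}
In particular, a witness of an edge is adjacent to neither of its ends.

By a \emph{diagonal} of a four-cycle we mean a pair of opposite vertices,
whether or not it is an edge of $G$. The subgraph induced on $U\subseteq E$ is
denoted by $G[U]$.

\begin{lemma}\label{lem:graph}
At least one of the following holds.
\begin{enumerate}
\item[(a)] $G$ contains a four-cycle with a diagonal that is not null.
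\item[(b)] For every $U\subseteq E$ with $|U|\ge4$, some vertex of $G[U]$ has
a null set of neighbors in $G[U]$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Suppose that (b) fails for $U$. Then every vertex of $G[U]$ has degree at
least two.

If $|U|=4$, then $G[U]$ is a complete graph with a matching removed, so it
contains a four-cycle. If both diagonals were null, neither would be an edge,
and every neighbor set would be a null diagonal. This is excluded, so (a)
holds.

If $|U|=5$, take an edge $lm$ with witness $k$, and let $i,j$ be the other two
vertices. The neighbors of $k$ are exactly $i$ and $j$. A witness of $ki$ is
therefore $l$ or $m$, say $l$. The neighbors of $l$ are then exactly $j$ and
$m$. A witness of $lj$ cannot be $k$, which is adjacent to $j$, or $m$, which
is adjacent to $l$. So it is $i$, and $ij$ is null by \eqref{eq:witness}. But
$ij$ is the neighbor set of $k$, a contradiction.
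\end{IEEEproof}

\section{Construction of the Linear Models}\label{sec:construction}

\subsection{Trimming Subspaces}

Both constructions use the fact that oversized subspaces can be cut down
without losing a polymatroid lower bound. This is a general position argument
in the tradition of Rado \cite{Rado} and Lov\'asz \cite{Lovasz77}. It is the
only place where the size of the field matters.

\begin{lemma}\label{lem:trim}
Let $p$ be an integer polymatroid on at most five elements, and let $W_i$ be
subspaces over $\F$ with $\dim W_A\ge p(A)$ for all $A$. Then there are
subspaces $V_i\subseteq W_i$ with $\dim V_i=p(i)$ for all $i$ and
$\dim V_A\ge p(A)$ for all $A$.
\end{lemma}

\begin{IEEEproof}
Suppose that $\dim W_i>p(i)$. For each set $A$ with $i\notin A$ and
$W_i\cap W_A\ne0$, choose a nonzero vector in this intersection. At most $15$
vectors are chosen, and a uniformly random linear functional on $W_i$ vanishes
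at each of them with probability $1/|\F|\le1/16$. So some hyperplane $W'_i$ of
$W_i$ contains none of them. For these sets $A$, we have $W'_i+W_A=W_i+W_A$.
For every other $A$ with $i\notin A$, the sum is direct, and
\[
\dim(W'_i+W_A)\ge p(i)+p(A)\ge p(A+i).
\]
Thus $W_i$ may be replaced by $W'_i$. Repeat until $\dim W_i=p(i)$ for all
$i$.
\end{IEEEproof}

In particular, given at most five integers $0\le d_i\le r$, apply the lemma
with $W_i=\F^r$ and $p(A)=\min\{r,\sum_{i\in A}d_i\}$. This gives subspaces of
dimensions $d_i$ in \emph{general position}: any subfamily whose dimensions
total at least $r$ spans $\F^r$.

\subsection{The Four-Cycle Construction}

\begin{lemma}\label{lem:cycle}
Under alternative (a) of Lemma \ref{lem:graph}, $h$ has a linear model.
\end{lemma}

\begin{IEEEproof}
Let the cycle have edges $ac,cb,bd,da$, with $ab$ not null. Put $U=abcd$, and
let $z$ be the fifth element. For any edge of $G[U]$, each of the other two
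vertices of $U$ is adjacent to one of its ends, so $z$ is its only witness. By
\eqref{eq:witness}, $uz$ is null for every $u\in U$. Hence every triple in $U$
is spanning, and $z$ is isolated in $G$. It follows that every rule has the
form $ij\to z$. The edges of the cycle come from the rules
\[
bd\to z,\qquad ad\to z,\qquad ac\to z,\qquad bc\to z .
\]
The only pair in $U$ that can be null is $cd$. So a spanning set either
contains a triple from $U$, or equals $ab$ or $abz$.

Put $\delta=h(abz)-h(ab)$. Then $0\le\delta\le h(z)$. Also
$\delta\le r-h(ab)\le\min\{h(c),h(d)\}$, because $abc$ and $abd$ are spanning.
Choose subspaces $V_a,V_b,V_z,X_c,X_d$ of $\F^r$ in general position, with
respective dimensions
\[
h(a),\quad h(b),\quad \delta,\quad h(c)-\delta,\quad h(d)-\delta,
\]
and put $V_c=X_c+V_z$ and $V_d=X_d+V_z$. Then $\dim V_i\le h(i)$ for all $i$.
We verify \eqref{eq:goal}.

A rule $ij\to z$ is satisfied if $ij$ contains $c$ or $d$. The only other
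possible rule is $ab\to z$, and in that case $\delta=0$ and $V_z=0$.

For a spanning set, it suffices to check that the dimensions of the general
position subspaces involved total at least $r$. For $ab$ and $abz$, when they
are spanning, this follows from $h(a)+h(b)\ge h(ab)$ and
$h(a)+h(b)+\delta\ge h(abz)$. For $abc$ the total is $h(a)+h(b)+h(c)\ge r$,
and $abd$ is symmetric. For $acd$ the total is $h(a)+h(c)+h(d)-\delta$. Since
$\delta\le h(az)-h(a)$, we have
\begin{align*}
r+h(a)+\delta&\le h(acdz)+h(az)\le h(acz)+h(adz)\\
&=h(ac)+h(ad)\le 2h(a)+h(c)+h(d).
\end{align*}
So this total is at least $r$ as well, and $bcd$ is symmetric.
\end{IEEEproof}

\subsection{The Direct Sum Construction}

Under the second alternative, we cover the edges of $G$ by small blocks. Each
block receives its own coordinates, and the coordinates left over are given to
every element.

\begin{lemma}\label{lem:blocks}
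Under alternative (b) of Lemma \ref{lem:graph}, $h$ has a linear model.
\end{lemma}

\begin{IEEEproof}
We first show, by induction on $|U|$, that every $U\subseteq E$ has a family
$\Pmc$ of subsets of size at most three, called blocks, such that each edge of
$G[U]$ lies in a block and
\begin{equation}\label{eq:pack}
\sum_{P\in\Pmc}\nu(P\cap D)\le\nu(D)\qquad\text{for all }D\subseteq U .
\end{equation}
If $|U|\le3$, take the single block $U$. Otherwise, choose a vertex $l$ whose
neighbor set $M$ in $G[U]$ is null, and add the blocks $lm$, $m\in M$, to a
family for $U-l$. If $l\notin D$, the new terms in \eqref{eq:pack} vanish. If
$l\in D$, put $M'=M\cap D$. The left side of \eqref{eq:pack} is then at most
\[
\nu(D-l)+\sum_{m\in M'}\nu(lm)
\le\nu(D-l)+\nu(M'+l)
\le\nu(D)+\nu(M')=\nu(D).
\]
The first inequality is repeated use of \eqref{eq:super} with $\nu(l)=0$, and
the second is one more use of \eqref{eq:super}. This completes the induction.

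Fix such a family for $U=E$. By \eqref{eq:pack} with $D=E$, we may write
\[
\F^r=C\oplus\bigoplus_{P\in\Pmc}X^P,\qquad \dim X^P=\nu(P).
\]
On the subsets $A$ of a block $P$, consider the polymatroid
\[
p(A)=h\bigl(A\cup(E\setminus P)\bigr)-h(E\setminus P)
    =\nu(P)-\nu(P\setminus A).
\]
Lemma \ref{lem:trim}, started from copies of the whole space $X^P$, gives
subspaces $X^P_i\subseteq X^P$, $i\in P$, with $\dim X^P_A\ge p(A)$. Equality
holds for $|A|\le1$ by that lemma. It holds for $|A|\ge2$ too, because then
$|P\setminus A|\le1$ and $p(A)=\dim X^P$. Thus $X^P_A$ has codimension
$\nu(P\setminus A)$ in $X^P$ for every $A\subseteq P$.

Now put $W_i=C\oplus\bigoplus_{P\ni i}X^P_i$. For nonempty $A\subseteq E$,
inequality \eqref{eq:pack} gives
\begin{equation}\label{eq:codim}
r-\dim W_A=\sum_{P\in\Pmc}\nu(P\setminus A)\le\nu(E\setminus A)=r-h(A).
\end{equation}
Hence $\dim W_A\ge h(A)$ for all $A$. If $ij\to k$ is a rule and $A=ijk$, then
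the edge $E\setminus A$ lies in a block. One term of the sum in
\eqref{eq:codim} is then already $\nu(E\setminus A)$, so
$\dim W_{ijk}=h(ijk)$.

Finally, Lemma \ref{lem:trim} gives $V_i\subseteq W_i$ with $\dim V_i=h(i)$
and $\dim V_A\ge h(A)$ for all $A$. So $V_A=\F^r$ for every spanning set $A$.
For a rule $ij\to k$,
\[
\dim V_{ijk}\le\dim W_{ijk}=h(ijk)=h(ij)\le\dim V_{ij},
\]
so $V_k\subseteq V_i+V_j$. This proves \eqref{eq:goal}.
\end{IEEEproof}

By Lemmas \ref{lem:graph}, \ref{lem:cycle}, and \ref{lem:blocks}, every
minimal polymatroid has a linear model. Lemma \ref{lem:reduce} now gives
Theorem \ref{thm:model}, and with it Theorem \ref{thm:network}.

\section{Index Coding with Five Messages}\label{sec:index}

Theorem \ref{thm:model} does not require any of the five elements to be
independent sources, so it says more than Theorem \ref{thm:network}. A
\emph{groupcast index coding problem} with $K$ messages is a $(K,1)$ network
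whose single edge $x$ is encoded from all the sources and is received by every
sink. There may be any number of sinks, with arbitrary side information and
demands. The known duality between guessing games and index codes \cite{Riis}
lets us remove $x$ from the count of variables.

\begin{corollary}\label{cor:index}
The conclusion of Theorem \ref{thm:network} holds for every groupcast index
coding problem with five messages.
\end{corollary}

\begin{IEEEproof}
Let $h$ be an integer point of $\Cmc(\Asf)$. The polymatroid
$p(A)=h(A+x)-h(x)$ on $S$ has a linear model $(V_s)$ over $\F_{q^4}$, and
$\dim V_s\le p(s)\le h(s)$. Let $Y=\bigoplus_{s\in S}Y_s$ with
$\dim Y_s=h(s)$, and choose a linear map $\pi:Y\to V_S$ taking each $Y_s$ onto
$V_s$. Put $Y_x=\ker\pi$. Since $h(S+x)=h(S)$, this subspace has dimension
$h(S)-p(S)=h(x)$. If a sink decodes $s$ from $A+x$, where $A\subseteq S$, then
$p(A+s)=p(A)$. Hence $V_s\subseteq V_A$, and so $Y_s\subseteq Y_A+Y_x$. The
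rank function of $(Y_i)_{i\in S+x}$ therefore lies in $\Cmc(\Asf)$ and agrees
with $h$ on singletons. We conclude as in the proof of
Theorem \ref{thm:network}.
\end{IEEEproof}

\begin{remark}
The number five in Theorem \ref{thm:model} is best possible. If linear models
always existed on six elements, the same proof would make the Shannon outer
bound tight for groupcast index coding with six messages. Sun and Jafar
\cite{SJ} give a six-message instance for which it is not tight.
\end{remark}

\section{Conclusions and Future Work}

Linear codes and Shannon inequalities suffice for networks with five variables
because the functional dependencies of a five-element polymatroid are very
restricted. After the reductions of \S\ref{sec:minimal}, each dependency below
full rank is an edge of a five-vertex graph in which every edge has a witness,
and two constructions cover all such graphs.

The argument leaves two questions unanswered. First, the bound of $16$ on the
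field size comes from a union bound and has not been optimized. Second,
although Theorem \ref{thm:model} fails on six elements, a polymatroid arising
from a network also has an independent spanning set of sources. The present
method does not decide whether this extra property extends
Theorem \ref{thm:network} to all networks with $K+L=6$.

\end{document}
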